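\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Stronger prospective constraints on Yukawa-type corrections to
Newtonian gravity from a balanced pair of cylinders above a patterned plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider how to go beyond the strongest existing limits on Yukawa-type
forces of submicrometer range. The Yukawa force between a layered cylinder and
a plate with a buried periodic density is found exactly. A lower bound on the
gradient of the Casimir force is proved for a body of arbitrary shape. For
ideal metals it shows that, at a given gradient, no shape yields a Yukawa signal
more than 5.4 times that of an optimally placed sphere. To get around this
bound we propose two cylinders with equal surfaces and different densities,
one pattern period apart on opposite arms of a torsional oscillator. The normal
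electromagnetic forces from a rotating source then cancel by symmetry at the
signal frequency. With published noise and surface parameters, an assumed
balance of 0.5\% and $10^6\,$s of integration, the prospective constraints are
27 to 200 times stronger than those of the 2016 isoelectronic experiment over
the interaction range from 30 to 630\,nm. They are up to $4\times10^4$ times
stronger than the 2010 forecast for a single cylinder.
\end{abstract}
\maketitle

\section{Introduction}

Light bosons \cite{FT} and compact extra dimensions \cite{ADD} can both add to
the Newtonian energy of two point masses the term
\begin{equation}
V_{\rm Yu}(r)=-\alpha\,\frac{Gm_1m_2}{r}\,e^{-r/\lambda}.
\label{yuk}
\end{equation}
For $\lambda<1\,\mu$m, laboratory data still allow the strength $|\alpha|$ to
exceed unity by many orders of magnitude (see Ref.~\cite{Murata} for a review).

The main background at these distances is the Casimir force, and many limits
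were derived by comparing its measured value with theory. A precise example is
the sphere-plate experiment of Ref.~\cite{Decca07}. Klimchitskaya and Romero
\cite{KR} calculated the Yukawa force with the sphere replaced by a cylinder.
Assuming an unchanged absolute error, they forecast limits up to 70 times
stronger than those known in 2010, for $\lambda$ from 12.5 to 630\,nm.

Over much of this range the forecast has since been overtaken by the
isoelectronic technique \cite{Decca05}, in which regions of different density
are hidden under a common gold film. Chen {\it et al.} \cite{Chen} applied it
to a sphere above a rotating disc. Their limits remain the strongest laboratory
ones from about 30\,nm to $1\,\mu$m \cite{Murata}. Shorter ranges are
constrained by experiments with corrugated surfaces \cite{KMM}, two spheres
\cite{Ma} and neutrons \cite{Heacock}.

Several routes to further progress rely on the shape of the test body. A
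cylinder was proposed for the differential experiment in Ref.~\cite{Bsaibes},
optimized corrugations were considered in Ref.~\cite{KM23}, and the three
standard geometries were compared in Ref.~\cite{Ma}. A larger interacting area,
however, also increases the Casimir force and every error proportional to it.
Gains of $10^3$--$10^6$ for $\lambda$ from 0.1 to $10\,\mu$m were projected for
a levitated sphere at millikelvin temperatures \cite{Ren}, on the assumption
that the backgrounds can be modeled and subtracted down to the sensor noise.

Here we first prove a bound on what any change of shape can achieve. We then
propose a configuration that is not subject to this bound and needs no
theoretical subtraction of the Casimir force. The resulting constraints, like
those of Ref.~\cite{KR}, are prospective. No new measurement is reported, and
all numbers follow from the formulas below.

Both steps have antecedents. The positivity of scattering operators was used
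for theorems on the sign of the Casimir force \cite{KK}, on stability
\cite{RKE} and on limits to Casimir-Polder forces \cite{Venk}. Torsional null
experiments, in which bodies of different density experience equal Casimir
forces, were proposed in Refs.~\cite{KF,Haib}. To our knowledge, the bound on
the ratio of the Yukawa force to the Casimir force gradient is new, as is the
combination of such a null with a rotating isoelectronic source.

In Sec.~II we find the Yukawa force on a cylinder above a patterned plate.
Section~III contains the bound for a body of arbitrary shape. The balanced
configuration is introduced in Sec.~IV, and the constraints are estimated in
Sec.~V. Our conclusions are given in Sec.~VI.

\section{Yukawa-type force between a cylinder and a patterned plate}

Let the plate occupy $z<0$. Under a uniform cap of thickness $d$ it contains a
layer of thickness $t$, made of equally wide Au and Si stripes parallel to the
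$y$-axis, with period $2\pi/k$. The densities are
$\rho_{\rm Au}=19.28\times10^3\,\mbox{kg/m}^3$ and
$\rho_{\rm Si}=2.33\times10^3\,\mbox{kg/m}^3$, and $\Delta\rho$ is their
difference. The experiment selects the first harmonic of the density,
$(2\Delta\rho/\pi)\cos kx$.

The potential per unit mass corresponding to Eq.~(\ref{yuk}) satisfies
$(\nabla^2-\lambda^{-2})\Phi=4\pi G\alpha\rho$. For this harmonic the Green
function in $z$ is $-e^{-p|z-z'|}/(2p)$, where $p=(k^2+\lambda^{-2})^{1/2}$.
Integration over the layer gives, for $z>0$,
\begin{equation}
\Phi(x,z)=-\frac{4G\alpha\Delta\rho}{p^2}\left(1-e^{-pt}\right)
e^{-p(z+d)}\cos kx .
\label{pot}
\end{equation}
The normal force per unit mass is $-\partial_z\Phi=p\Phi$.

Consider a cylinder of radius $R$, length $L$ and density $\rho$, parallel to
the stripes, with its axis at $x=x_0$, $z=a+R$. The average of $\Phi$ over a
circle of radius $r$ about this axis is a regular radial solution of
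$\nabla^2\Phi=\Phi/\lambda^2$. It therefore equals
$I_0(r/\lambda)\Phi(x_0,a+R)$, where $I_j$ are the modified Bessel functions.
Since $\int_0^R rI_0(r/\lambda)dr=R\lambda I_1(R/\lambda)$, the exact force is
\begin{equation}
F_{\rm Yu}=-8\pi G\alpha\rho\,\Delta\rho\,\frac{LR\lambda}{p}\,
I_1\!\left(\frac{R}{\lambda}\right)\left(1-e^{-pt}\right)
e^{-p(a+R+d)}\cos kx_0 .
\label{exact}
\end{equation}
For $k\to0$, with $2\Delta\rho/\pi$ replaced by the plate density, this reduces
to the result of Ref.~\cite{KR}.

We shall need two cylinders with the same outer Au film of thickness $d_c$.
Under the film one has a layer of Au and the other a layer of Si, both of
thickness $t_c$. By additivity, the difference of the two forces has the
amplitude
\begin{equation}
f=8\pi G|\alpha|\Delta\rho^2\,\frac{L\lambda}{p}\left(1-e^{-pt}\right)
e^{-p(a+R+d)}
\left[R_1I_1\!\left(\frac{R_1}{\lambda}\right)
-R_2I_1\!\left(\frac{R_2}{\lambda}\right)\right],
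\label{diff}
\end{equation}
where $R_1=R-d_c$ and $R_2=R_1-t_c$. For $\lambda,d_c,t_c\ll R$ and
$k\lambda\ll1$ one has $I_1(x)\approx e^x/\sqrt{2\pi x}$ and
$p\approx\lambda^{-1}+k^2\lambda/2$, so that
\begin{equation}
f\approx4G|\alpha|\Delta\rho^2\lambda^2L\sqrt{2\pi R\lambda}\;
e^{-(a+d+d_c)/\lambda}\left(1-e^{-t/\lambda}\right)
\left(1-e^{-t_c/\lambda}\right)e^{-k^2R\lambda/2}.
\label{signal}
\end{equation}

For a gold body $B$ of any shape, Eq.~(\ref{pot}) and $p\geq1/\lambda$ give
\begin{equation}
|F_{\rm Yu}|\leq4G|\alpha|\rho_{\rm Au}\Delta\rho\,\lambda\,
e^{-d/\lambda}\,V_\lambda,
\qquad
V_\lambda\equiv\int_B e^{-z/\lambda}\,d^3r .
\label{vol}
\end{equation}

\section{Comparison of Yukawa and Casimir forces for a body of arbitrary shape}

The gradient of the Casimir force, $K=\partial F_{\rm C}/\partial a$, limits an
experiment in two ways. It must stay below the spring constant of the sensor,
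and it converts an uncontrolled change $h$ of the separation into a force $Kh$.
We now bound $V_\lambda$ at a given $K$.

Let the body and the plate be nonmagnetic, with local isotropic permittivities
$\varepsilon_B({\bf r})>1$ and $\varepsilon>1$ at the imaginary Matsubara
frequencies $i\xi_l$, $\xi_l=2\pi k_BTl/\hbar$. The cap is taken to be opaque,
so that the plate reflects as a homogeneous half-space. The scattering formula
for the Casimir free energy is \cite{KK,RKE}
\begin{equation}
{\cal F}=k_BT{\sum_{l\geq0}}'\,{\rm Tr}\ln(1-{\cal T}W),
\qquad
{\cal T}=\left(\chi^{-1}+{\cal G}_0\right)^{-1}.
\label{tgtg}
\end{equation}
The prime halves the term $l=0$, which is understood as the limit $\xi\to0$.
All operators are restricted to vector fields on $B$, and
$\chi=\varepsilon_B-1$. The operator
${\cal G}_0=(\xi^2/c^2)(\nabla\times\nabla\times+\xi^2/c^2)^{-1}$ is the free
Green operator. Its Fourier transform has the eigenvalues 1 and
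$\xi^2/(\xi^2+c^2|{\bf k}|^2)$, whence $0\leq{\cal G}_0\leq1$. The
corresponding operator in the presence of the plate,
${\cal G}_1={\cal G}_0-W$, is also nonnegative.

The reflected part $W$ has the kernel \cite{Buhmann}
\begin{equation}
W({\bf r},{\bf r}')=\int\frac{d^2k_\bot}{8\pi^2q}\,
e^{i{\bf k}_\bot\cdot({\bf r}-{\bf r}')-q(z+z')}
\left[r_{\rm TM}\,{\bf u}{\bf u}^\dagger
+|r_{\rm TE}|\frac{\xi^2}{c^2}\,{\bf e}{\bf e}^\dagger\right].
\label{kernel}
\end{equation}
Here $q^2=k_\bot^2+\xi^2/c^2$,
${\bf u}=k_\bot\hat{\bf z}-iq\hat{\bf k}_\bot$,
${\bf e}=\hat{\bf k}_\bot\times\hat{\bf z}$, and
\begin{equation}
r_{\rm TM}=\frac{\varepsilon q-\tilde q}{\varepsilon q+\tilde q},\qquad
|r_{\rm TE}|=\frac{\tilde q-q}{\tilde q+q},\qquad
\tilde q^{\,2}=q^2+(\varepsilon-1)\frac{\xi^2}{c^2}.
\label{refl}
\end{equation}
From $\xi\leq cq$ it follows that $\varepsilon q\geq\tilde q^{\,2}/q$, and hence
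$r_{\rm TM}\geq|r_{\rm TE}|\geq0$. Thus $W$ is an integral of nonnegative
operators of rank one. Raising the body by $\delta a$ multiplies each of them
by $e^{-2q\delta a}$ and leaves ${\cal T}$ unchanged. Consequently
$\partial_a^2W\geq0$.

We introduce $M=({\cal T}^{-1}-W)^{-1}=(\chi^{-1}+{\cal G}_1)^{-1}$. Because
$0\leq{\cal G}_1\leq{\cal G}_0\leq1$ and inversion reverses operator
inequalities,
\begin{equation}
M\geq\left(\chi^{-1}+1\right)^{-1}=1-\varepsilon_B^{-1}.
\label{mineq}
\end{equation}
Differentiating Eq.~(\ref{tgtg}) twice, one obtains
\begin{equation}
K=-\partial_a^2{\cal F}=k_BT{\sum_l}'
\left\{{\rm Tr}\left(M\partial_a^2W\right)
+{\rm Tr}\left[\left(M^{1/2}\,\partial_aW\,M^{1/2}\right)^2\right]\right\}.
\label{second}
\end{equation}
The second trace is nonnegative. In the first we use Eq.~(\ref{mineq}),
$\partial_a^2W\geq0$ and the diagonal of the kernel (\ref{kernel}). This gives
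\begin{eqnarray}
K&\geq&\int_Bw\,d^3r,
\label{bound}\\
w&=&\frac{k_BT}{\pi}{\sum_l}'\left(1-\frac{1}{\varepsilon_B}\right)
\int_{\xi_l/c}^\infty\!dq\,q^2e^{-2qz}
\left[r_{\rm TM}\left(2q^2-\frac{\xi_l^2}{c^2}\right)
+|r_{\rm TE}|\frac{\xi_l^2}{c^2}\right].
\nonumber
\end{eqnarray}
Although the Casimir force is not additive, each volume element thus
contributes at least a definite amount to its gradient. The proximity force
approximation (PFA) was not used, so Eq.~(\ref{bound}) also covers gratings and
porous bodies.

For ideal metals at $T=0$ the square bracket equals $2q^2$ and
\begin{equation}
w=w_0(z)\equiv\frac{\hbar c}{\pi^2}\int_0^\infty q^5e^{-2qz}dq
=\frac{15\hbar c}{8\pi^2z^6}.
\end{equation}
The maximum of $z^6e^{-z/\lambda}$ is $(6\lambda/e)^6$, so that
\begin{equation}
\frac{\hbar c\,V_\lambda}{K\lambda^6}\leq
\frac{8\pi^2}{15}\left(\frac{6}{e}\right)^6<609 .
\label{ideal}
\end{equation}

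This should be compared with the usual shapes. If the magnitude of the pressure
between parallel plates is $P(a)\propto a^{-s}$, the PFA gives $K=2\pi RP$ for a
sphere. For a cylinder it gives
\begin{equation}
K=L\int dx\left|P'\!\left(a+\frac{x^2}{2R}\right)\right|
=\frac{\Gamma(s+1/2)}{\Gamma(s)}\,L\sqrt{\frac{2\pi R}{a}}\,P(a),
\label{kcyl}
\end{equation}
where the ratio of gamma functions is 1.83 for $s=3.6$ and 1.94 for $s=4$. The
respective values of $V_\lambda$ are $2\pi R\lambda^2e^{-a/\lambda}$ and
$L\lambda\sqrt{2\pi R\lambda}\,e^{-a/\lambda}$. With
$P=\pi^2\hbar c/(240a^4)$, the left-hand side of Eq.~(\ref{ideal}) reaches 114
for a sphere, 121 for a cylinder and 128 for a parallel plate, at
$a=4\lambda$, $4.5\lambda$ and $5\lambda$, respectively. No shape can therefore
outperform the optimally placed sphere by more than a factor of 5.4.

A closed bound also holds when both bodies are real gold at $T=295\,$K. We take
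$\hbar\omega_p=8.9\,$eV and $\hbar\gamma=0.0357\,$eV \cite{Decca07}. Core
electrons only increase $\varepsilon$, so both the Drude and the plasma
descriptions satisfy, for $l\geq1$,
\begin{equation}
(\varepsilon-1)\frac{\xi_l^2}{c^2}\geq
\frac{\omega_p^2}{c^2}\frac{\xi_1}{\xi_1+\gamma}>\frac{1}{\delta_0^2},
\qquad\delta_0=25\,\mbox{nm}.
\end{equation}
It follows that
\begin{equation}
|r_{\rm TE}|\geq e^{-2\,{\rm arsinh}(q\delta_0)}\geq e^{-2q\delta_0},
\qquad
1-\frac{1}{\varepsilon}\geq\frac{1}{1+q^2\delta_0^2}\geq e^{-q\delta_0}.
\end{equation}
The product of $1-1/\varepsilon$ and the square bracket in Eq.~(\ref{bound}) is
then at least $2q^2e^{-3q\delta_0}$. This is also true for $l=0$, where the
product is $2q^2$. Interchanging the sum and the integral, we find
\begin{equation}
w\geq\frac{2k_BT}{\pi}\int_0^\infty dq\,q^4e^{-2q\tilde z}
\left(\lfloor v\rfloor+\frac12\right),
\qquad v=\frac{\hbar cq}{2\pi k_BT},
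\end{equation}
where $\tilde z=z+z_0$ and $z_0=3\delta_0/2$. The last factor is no less than
either $v-1/2$ or $v/2$. Hence
\begin{equation}
w\geq w_0(\tilde z)\,
\max\left(1-\frac{2\pi k_BT\tilde z}{5\hbar c},\,\frac12\right)
\geq w_0(\tilde z)\,e^{-\tilde z/z_T},\qquad z_T=4.4\,\mu\mbox{m},
\end{equation}
where we used $\max(1-y,1/2)\geq4^{-y}$ for $y\geq0$. Maximizing
$e^{-z/\lambda}/w$ as before, we arrive, for $\lambda<z_T$, at
\begin{equation}
V_\lambda\leq609\,\frac{K\tilde\lambda^6}{\hbar c}\,e^{z_0/\lambda},
\qquad
\frac{1}{\tilde\lambda}=\frac{1}{\lambda}-\frac{1}{z_T}.
\label{gold}
\end{equation}

Suppose that the modulation of the gap at the signal frequency is known only to
within $h$. A measurement at one separation then cannot exclude a Yukawa force
smaller than $Kh$. By Eqs.~(\ref{vol}) and (\ref{gold}), a single gold body of
any shape, even on a noiseless sensor, cannot exclude $|\alpha|$ below
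\begin{equation}
\alpha_1=\frac{h\,\hbar c\;e^{(d-z_0)/\lambda}}
{2436\,G\rho_{\rm Au}\Delta\rho\,\lambda\tilde\lambda^6}.
\label{single}
\end{equation}

The growth of $K$ also affects the forecast of Ref.~\cite{KR} at short ranges.
There $R=151.3\,\mu$m, $L=\pi R/2$ and $a=180\,$nm. At $\lambda=18\,$nm the
cylinder increases the Yukawa signal by $\sqrt{\pi R/(8\lambda)}=57$, while by
Eq.~(\ref{kcyl}) it increases the Casimir signal by 33. The confidence interval
of Ref.~\cite{Decca07} at this separation is 1.8\% of the Casimir signal. It is
dominated by the uncertainties of the separation and of the optical data, whose
effect scales with that signal. Unless they are reduced, the gain is only about
$57/33\approx1.7$. Moreover, $K=0.024\,$N/m would exceed the spring constant of
that oscillator at the same lever arm, 0.016\,N/m.

\section{Balanced pair of cylinders}

Equation (\ref{single}) applies because the Casimir gradients of all parts of a
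body add with the same sign. On a torsional oscillator they can be made to
subtract.

Let the source be a rotating disc of the type used in Ref.~\cite{Chen}, with $n$
pairs of Au and Si sectors on a ring of radius $r_d$. The two cylinders of
Sec.~II, the heavy one (1) and the light one (2), lie along radii of the disc
above the same ring. They are separated by the angle
\begin{equation}
\psi=2\pi/n
\label{psi}
\end{equation}
about the spindle axis. Both are fixed to one oscillator whose torsion axis
bisects this angle. Their normal forces produce the torque $b(F_1-F_2)$, with
$b=r_d\sin(\psi/2)$. The $n$th harmonic of the rotation angle $\varphi$ is tuned
to the resonance.

Assume first that the cylinders are electromagnetically identical and do not
influence each other. Each point of the ring passes under one cylinder and,
after a rotation by $\psi$, under the other. The electromagnetic forces
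therefore obey $F_2^{\rm em}(\varphi)=F_1^{\rm em}(\varphi-\psi)$. Writing
$F_1^{\rm em}=\sum_jc_je^{ij\varphi}$, we have
\begin{equation}
F_1^{\rm em}-F_2^{\rm em}=\sum_jc_j\left(1-e^{-ij\psi}\right)e^{ij\varphi}.
\label{null}
\end{equation}
By Eq.~(\ref{psi}) the terms $j=\pm n$ vanish for arbitrary $c_j$. This covers
the topography of the disc, its patch potentials, the optical inhomogeneity of
the cap and the Casimir force transmitted through the cap. No model of these
effects is needed. A vertical vibration of the whole disc cancels as well. The
Yukawa forces do not cancel, since the buried densities differ, and their
difference is given by Eq.~(\ref{signal}).

In a real device a fraction $\beta$ of the background survives. We estimate it
in the PFA. Let the values of $L\sqrt R$ for the two cylinders differ by the
relative amount $\eta$. According to Eq.~(\ref{kcyl}), $K\propto a^{-\nu_0}$
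with $\nu_0=s+1/2\approx4.2$ for gold. The condition $K_1=K_2$ can be set in
situ, by modulating the height of the oscillator and tilting it until the
response vanishes. The gaps then differ by $\delta a/a=\eta/\nu_0$, and a
background force proportional to $a^{-\nu}$ is left with the imbalance
\begin{equation}
\beta=|\eta|\,|1-\nu/\nu_0| .
\label{imb}
\end{equation}
This is zero for topography, where $\nu=\nu_0$. For $|\eta|\leq0.01$ it is below
0.0024 whenever $|\nu-\nu_0|\leq1$, which includes a modulation of the Casimir
force itself.

Two further asymmetries should be noted. First, the finite gold film of the
light cylinder displaces its reflecting plane by roughly
$\delta[\coth(d_c/\delta)-1]$, where $\delta=c/\omega_p$. For $d_c=40\,$nm this
is about 1\,nm. To leading order in $\delta/a$ it is a change of the gap, and
the same adjustment removes it.

Second, a background pressure proportional to $e^{ikx}$ exerts on each cylinder
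a moment $ik\langle x^2\rangle F$ about its lowest line, with
$\langle x^2\rangle=Ra/(\nu-1)$. These moments add. They are equivalent to a
phase error $2kRa/[(\nu-1)b]$ in Eq.~(\ref{null}), which is at most 0.005 at
$\nu=\nu_0$ for the parameters below. A small shift of $\psi$ compensates it,
leaving about 0.002 for $|\nu-\nu_0|\leq1$.

On the basis of these estimates we adopt $\beta=0.005$. This is a specification
for the apparatus, and not a derived bound.

\section{Prospective constraints}

We take the layer structure of the disc from Ref.~\cite{Chen}, with
$t=2.1\,\mu$m and $d=160\,$nm (150\,nm of Au and 10\,nm of Cr). The ring has
$r_d=7.5\,$mm and $n=100$, and is widened to 0.6\,mm. Then $k=n/r_d$ and
$b=236\,\mu$m, which is the lever arm of that experiment. An oscillator of this
type has the torsional constant $\kappa=1.07\times10^{-9}\,$N\,m/rad and the
thermal noise $6\,\mbox{fN}/\sqrt{\rm Hz}$ at room temperature \cite{Bimonte}.
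For stability we let the Casimir force remove no more than half of $\kappa$:
\begin{equation}
K\leq\frac{\kappa}{4b^2}=4.8\times10^{-3}\,\mbox{N/m}.
\label{stab}
\end{equation}

Two pairs of cylinders are considered, both with $d_c=40\,$nm and $t_c=2\,\mu$m:
\begin{eqnarray}
\mbox{I:}&&\ a=200\,\mbox{nm},\quad R=150\,\mu\mbox{m},\quad L=70\,\mu\mbox{m};
\nonumber\\
\mbox{II:}&&\ a=350\,\mbox{nm},\quad R=400\,\mu\mbox{m},\quad L=450\,\mu\mbox{m}.
\end{eqnarray}
The pressures at these separations are 0.511 and 0.0646\,Pa \cite{Decca07}.
Equation (\ref{kcyl}), with the conservative value $s=4$, shows that both pairs
satisfy Eq.~(\ref{stab}). No separation is smaller than those of
Ref.~\cite{Chen}.

Only a segment $100\,\mu$m wide of each cylinder is needed. The masses are
equalized by gold on the back of the light segment, at least $5\,\mu$m from its
surface. Segments of about $2\,\mu$g add nearly the same moment of inertia as
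the sphere of Ref.~\cite{Bimonte}. Three errors then determine the force
resolution.

The first is the background tied to the disc. In Ref.~\cite{Chen} the Casimir
force at 200\,nm was 34\,pN and varied as $a^{-2.78}$, so its gradient was
$4.7\times10^{-4}\,$N/m. The noise there was $12\,\mbox{fN}/\sqrt{\rm Hz}$, and
for runs of 3000\,s two standard deviations amount to 0.44\,fN. No force was
seen in the Yukawa phase. We allow for a background as large as this
resolution, which is equivalent to $h=0.93\,$pm. (The contribution of
topography alone was estimated there to be below 0.05\,fN.) For the balanced
pair the residual is
\begin{equation}
\beta Kh=0.022\,\mbox{fN}.
\end{equation}

The second error is random noise. Halving $\kappa$ raises the thermal noise by
the factor $2^{1/4}$ for structural damping, to
$7.1\,\mbox{fN}/\sqrt{\rm Hz}$, and does not change it for viscous damping. The
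spindle wobble was described in Ref.~\cite{Chen} by a tilt noise
$\Theta\approx5\times10^{-10}\,\mbox{rad}/\sqrt{\rm Hz}$, which changes the gap
by $D\Theta$ with $D\approx4\,$cm. For the pair only the unbalanced part of this
displacement and the tilt across the distance $2b$ contribute. Together they
give $K(\beta D+2b)\Theta=1.6\,\mbox{fN}/\sqrt{\rm Hz}$. After $10^6\,$s the
total standard deviation is $\sigma_n=0.0073\,$fN.

The third error comes from patch potentials, whose importance for isoelectronic
experiments was discussed in Ref.~\cite{Behunin}. The patches on the two
cylinders differ, so their interaction with the patches on the disc is not
cancelled by Eq.~(\ref{null}). It is reduced by scanning the oscillator
radially over a distance $Y=50\,\mu$m. The accompanying change of $\psi$ is odd
in the displacement and averages out to first order.

After this scan and the selection of the $n$th harmonic, only wavelengths much
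longer than the gap remain. The cross term in the pressure then has the local
form $\epsilon_0U_cU_d/z^2$, where $U_c$ and $U_d$ are the potentials of a
cylinder and of the disc, and $\epsilon_0$ is the vacuum permittivity. We treat
the potentials as independent, each with the correlation function
$C\delta^{(2)}({\bf r}_\bot-{\bf r}'_\bot)$. One quadrature of the averaged
harmonic of $U_d$ has the variance $C/(\pi r_dY)$. Multiplying by
$\epsilon_0^2CL\int z^{-4}dx$, with $z=a+x^2/(2R)$, and adding the two
cylinders, we get
\begin{equation}
\sigma_p^2=\frac{5\,\epsilon_0^2C^2L\sqrt{2Ra}}{8\,r_dY a^4}.
\label{patch}
\end{equation}
The Kelvin probe data of Ref.~\cite{Chen} correspond to
$C\approx(5\,\mbox{mV}\times200\,\mbox{nm})^2$. This gives $\sigma_p=0.0067$ and
0.0081\,fN for the pairs I and II.

The combined error at the 95\% confidence level is thus
\begin{equation}
2\sqrt{\sigma_n^2+\sigma_p^2}+\beta Kh<0.045\,\mbox{fN},
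\end{equation}
and we obtain the constraints from Eq.~(\ref{signal}) with
$f\leq0.05\,$fN. The Newtonian signal, of order $10^{-5}\,$fN, is negligible.

This budget presupposes three control procedures:
\begin{itemize}
\item Slow variations of both gaps are removed by feedback.
\item The mean contact potential of each cylinder is compensated separately, to
about $10\,\mu$V. Any potential modulation that follows the sectors is measured
by applying a bias, and its effect is subtracted.
\item Errors synchronous with the spindle are eliminated by remounting the disc
half a period further on, which reverses the Yukawa signal.
\end{itemize}

\begin{table}
\caption{Limits on $|\alpha|$. The columns give the present limit reconstructed
from Ref.~\cite{Chen}, the forecast evaluated from Ref.~\cite{KR}, the
single-body floor (\ref{single}) for $h=0.93\,$pm, and the prospective
constraint for the balanced pair. The gain is relative to the present limit.}
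\label{tab}
\begin{ruledtabular}
\begin{tabular}{rcccccr}
$\lambda$ (nm)&Pair&Present&Ref.~\cite{KR}&$\alpha_1$&This work&Gain\\
\hline
30&I&$3.2\times10^{16}$&$8.6\times10^{14}$&$1.4\times10^{15}$&$1.2\times10^{15}$&27\\
40&I&$6.8\times10^{14}$&$1.3\times10^{14}$&$6.8\times10^{13}$&$2.1\times10^{13}$&33\\
50&I&$5.8\times10^{13}$&$3.5\times10^{13}$&$7.7\times10^{12}$&$1.6\times10^{12}$&36\\
100&II&$2.1\times10^{11}$&$1.1\times10^{12}$&$1.6\times10^{10}$&$2.2\times10^{9}$&94\\
200&II&$4.3\times10^{9}$&$1.0\times10^{11}$&$6.0\times10^{7}$&$2.5\times10^{7}$&170\\
400&II&$2.3\times10^{8}$&$2.2\times10^{10}$&$2.6\times10^{5}$&$1.2\times10^{6}$&200\\
630&II&$4.9\times10^{7}$&$1.1\times10^{10}$&$6.8\times10^{3}$&$2.4\times10^{5}$&200\\
\end{tabular}
\end{ruledtabular}
\end{table}

The results are listed in Table~\ref{tab}. The limits of Ref.~\cite{Chen} were
published as a figure, and we reconstruct them from the first harmonic of the
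force given there,
\begin{equation}
f_s=8\pi G|\alpha|R_s\rho_s\Delta\rho\,\lambda^3e^{-(a+d)/\lambda}
\left(1-e^{-t/\lambda}\right).
\end{equation}
Here $R_s=149.3\,\mu$m, and the effective density of the coated sphere is
\begin{equation}
\rho_s=\left(19.28-12.14\,e^{-250\,{\rm nm}/\lambda}
-3.04\,e^{-260\,{\rm nm}/\lambda}\right)\times10^3\,\mbox{kg/m}^3.
\end{equation}
We use the stronger of the conditions $f_s\leq0.44\,$fN at $a=200\,$nm and
$f_s\leq0.22\,$fN (thermal noise only) at $a=300\,$nm. Systematic errors and
nonzero central values, which would weaken these limits, are omitted. As a
check, the value at 30\,nm is close to the limit $3.8\times10^{16}$ following
from Ref.~\cite{Decca07}, in agreement with the lower end of the range stated in
Ref.~\cite{Chen}. The forecast of Ref.~\cite{KR} is evaluated from its formulas
with the confidence intervals tabulated in Ref.~\cite{Decca07}.

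The prospective constraints are stronger than the present ones by factors from
27 to 200. Of this gain, a factor from 3 to 46 comes from the larger signal. The
rest comes from the better force resolution, which combines the longer
integration with the suppression of backgrounds. For $\lambda$ from 40 to
630\,nm the constraints are 6 to $4\times10^4$ times stronger than the forecast
of Ref.~\cite{KR}. From 30 to 200\,nm they also lie below $\alpha_1$, which no
single gold body can pass at one separation with the same $h$.

\section{Conclusions and discussion}

We have proved that the Yukawa force on a body of any shape is bounded in terms
of the gradient of the Casimir force acting on it. Spheres, cylinders and plates
perform almost equally by this measure, and for ideal metals all are within a
factor of 5.4 of the bound. Once errors proportional to this gradient dominate,
a change of geometry alone can bring little.

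A pair of cylinders with equal surfaces and different densities, placed one
period apart above a rotating source, removes this restriction. The normal
electromagnetic forces due to the source cancel at the signal frequency,
independently of any theory of the Casimir force. With the noise of an existing
room-temperature oscillator, this promises constraints 27 to 200 times stronger
than the best present ones for $\lambda$ from 30 to 630\,nm.

The force (\ref{exact}), the bounds of Sec.~III and the identity (\ref{null})
are exact under the stated assumptions. The constraints are estimates, which
depend on reaching $\beta=0.005$, on the control procedures of Sec.~V and on the
surface quality. For instance, the larger patches reported in
Ref.~\cite{Bimonte} (12\,mV and 250\,nm) would weaken them by a factor of 3.4
at the same $Y$.

Two published projections remain nominally stronger in part of the parameter
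plane. For $\lambda\lesssim30\,$nm the caps attenuate the signal, and we do not
improve on the line of Ref.~\cite{KR}. As shown in Sec.~III, that line neglects
the growth of the errors with the Casimir force. Nor do we reach the gains
projected in Ref.~\cite{Ren}. At $\lambda=100\,$nm, however, a gain of $10^3$
corresponds to a Yukawa pressure between gold plates of at most about
$1.5\times10^{-7}$ of the Casimir pressure. The comparison with theory in
Ref.~\cite{Decca07} is accurate to about 1.4\%. The balanced configuration
requires no such subtraction.

\end{document}
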